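\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Ts}{Ts}
\DeclareMathOperator{\Tp}{Tp}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\GL}{GL}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\renewcommand{\P}{\mathbf P}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}

\begin{document}

\title{The limit of the Thom series of Morin singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Thom series of the Morin singularity $A_r$ has been computed only for small $r$. We study how it depends on $r$. Its coefficients turn out to be intersection numbers of the multiples of one section of a family of compactified Jacobians. As a consequence the rescaled Thom series converge, and every Schur coefficient has an asymptotic formula with a positive constant. We also prove a closed formula, valid for all $r$, for a large range of coefficients, and show that this range is sharp.
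\end{abstract}

\maketitle

\section{Introduction}

A holomorphic map between manifolds of dimensions $n\le p$ has a Morin singularity of type $A_r$ at a point if its local algebra there is $\C[[x]]/(x^{r+1})$. For a sufficiently transversal map, the class of the closure of the set of such points is a universal polynomial in the Chern classes of the map, the Thom polynomial of $A_r$. By the theorem of Thom, Damon and Ronga it depends on $n$ and $p$ only through $l=p-n$. Feh\'er and Rim\'anyi \cite{FR} removed the dependence on $l$ as well, by collecting all these polynomials into one Thom series. The remaining parameter is $r$. At the end of \cite{FR} they ask how to compute the series for large $r$, and whether the family $\{A_r\}$ has a closed formula.

The general methods treat one $r$ at a time. Restriction equations gave the polynomials with $l=0$, $r\le 8$ \cite{R}. The localization formula of \cite{FR} and the residue formulas of B\'erczi--Szenes \cite{BS} and Kazarian \cite{K} need, for each $r$, an equivariant class of a singular variety. The approach of \cite{B} needs a sequence of blow-ups for each $r$. Results uniform in $r$ are available for maps of corank one, and in corank two one can use the Hilbert scheme of the plane \cite{H,Le}.

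In this paper we show that the Thom series stabilize in $r$ too, with no restriction on the corank. Fix two partitions $\lambda,\mu$ of a number $k$. They determine a Schur coefficient $S_{\lambda\mu}(r)$ of the Thom series of $A_r$. Our Limit Theorem (Theorem \ref{limit}) states that
\[
S_{\lambda\mu}(r)=\frac{\omega_\lambda f^\mu}{k!}\Big(\frac{r^2}2\Big)^k+O(r^{2k-1}),\qquad \omega_\lambda>0,
\]
where $f^\mu$ is the number of standard tableaux of shape $\mu$. The two partitions separate in the limit. In particular the Thom polynomials with $l=0$ determine the leading term of every Schur coefficient for every $l$.

The idea is that $n-1$ coordinate functions of a germ define a curve, and the remaining ones have to vanish on the divisor $(r+1)x$ of this curve. The Hilbert schemes containing the limits of these divisors change with $r$, but the compactified Jacobian does not. This gives the Height Formula (Theorem \ref{height}), in which $r$ enters through the multiples of a single point of an abelian variety over a function field. The factor $r^2$ is the growth of the N\'eron--Tate height. Limits of this kind are familiar in Arakelov geometry, see \cite{BKK,YZ}; we give a direct argument that applies to cycles of any codimension.

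Our second result is exact (Theorem \ref{closed}). For all $r$ it determines the coefficients with $k\le8$, which turn out to be polynomials in $r$. It also identifies a family of Chern coefficients, with unbounded $k$, as monotone Hurwitz numbers. So these coefficients are nonnegative, as the positivity conjecture of \cite{R,FR} predicts. The proof was suggested by the relation between Morin singularities and multiple points observed in \cite{MR} and studied in \cite{BS2}, though we assume no form of that relation. The formula fails at the first place our proof does not cover (Theorem \ref{sharp}). We do not obtain a closed formula for the entire Thom series.

\subsection{The plan of the paper}
Section \ref{sec:ts} fixes the notation, and Section \ref{sec:ex} contains examples and the statements. In Section \ref{sec:mult} we estimate intersection numbers of multiples of a section. Sections \ref{sec:height} and \ref{sec:limit} prove the Height Formula and the Limit Theorem. The closed formula is proved in Section \ref{sec:closed}, and its sharpness in Section \ref{sec:sharp}.

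Varieties are complex. Cohomology and Chow groups have rational coefficients.

\section{Thom series of Morin singularities}\label{sec:ts}

\subsection{The curvilinear Hilbert scheme}
Throughout, $m=r+1$. Let $J^K(n)$ be the space of polynomials of degree at most $K$ in $n$ variables vanishing at $0$, with truncated multiplication. We take $K$ large compared to $r$. Let $\M$ be the maximal ideal of the origin. Let $X=X_r(n)$ be the closure, in the Grassmannian, of the set of ideals $I\subset J^K(n)$ of type $A_r$. It is irreducible of dimension $r(n-1)$, and all its ideals contain $\M^{m}$. Let $Q=Q_r$ be the rank $r$ bundle on $X$ with fibers $J^K(n)/I$, and let $z_1,\dots,z_r$ be its equivariant Chern roots.

Denote the Chern roots of the source and the target by $\alpha_i$ and $\beta_j$, so that the coordinate $x_i$ has weight $-\alpha_i$. The quotient variables are defined by
\[
\sum c_it^i=\prod_{j=1}^p(1+\beta_jt)\Big/\prod_{i=1}^n(1+\alpha_it).
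\]
We use the following facts from \cite[Sections 4--7]{FR}.
\begin{itemize}
\item For $p\ge n$, Damon's partial resolution gives
\begin{equation}\label{damon}
\Tp_{A_r}(n,p)=\int_X\prod_{j=1}^p\prod_{i=1}^r(\beta_j+z_i).
\end{equation}
\item This is a polynomial $\tp_{A_r}(l)$ in the $c_i$. It is obtained by substituting $d_i=c_{l+1+i}$ in the Thom series $\Ts_{A_r}$, whose monomials are $d_{i_1}\cdots d_{i_r}$ with $\sum i_s=0$.
\item A polynomial in the $c_i$ of degree less than $(n+1)(p+1)$ is determined by its expression in the Chern roots.
\end{itemize}

Put $d_\lambda=\prod d_{\lambda_i}$ and $d_{-\mu}=\prod d_{-\mu_i}$, and write
\[
\Ts_{A_r}=\sum_{|\lambda|=|\mu|}C_{\lambda\mu}(r)\,d_0^{\,r-\ell(\lambda)-\ell(\mu)}d_\lambda d_{-\mu}
=\sum_{|\lambda|=|\mu|}S_{\lambda\mu}(r)\det(d_{\nu_i+j-i})_{r\times r}.
\]
Here $\nu=(\lambda_1,\lambda_2,\dots,0,\dots,0,\dots,-\mu_2,-\mu_1)$, and both coefficients are zero if $\ell(\lambda)+\ell(\mu)>r$. We call $k=|\lambda|=|\mu|$ the \emph{order} of the coefficient. The polynomial $\tp_{A_r}(0)$ consists of the terms with $\mu=(1^k)$. We write $\Delta_\lambda=\det(c_{\lambda_i+j-i})$, and similarly for skew shapes.

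\subsection{Passing to curves}
For a symmetric function $P$ of degree $k$ let
\[
\langle P\rangle_r=\int_XP(z)\prod_{j=1}^{n-1}\prod_{i=1}^r(\beta_j+z_i).
\]
This class has degree $k$ for every $r$. In the next lemma the $c_i$ are the quotient variables for $p=n-1$.

\begin{lemma}\label{bracket}
If $G(z)=\sum_{j=0}^sg_jz^j$, then $\langle\prod_iG(z_i)\rangle_r$ is the value of $\Ts_{A_r}$ at $d_i=\sum_jg_jc_{i+j}$.
\end{lemma}

\begin{proof}
Both sides are homogeneous of degree $r$ in the $g_j$, so we may assume that $G=\prod_{j=n}^{n-1+s}(\beta_j+z)$ with $s\geq1$. Apply (\ref{damon}) with $p=n-1+s$. Then $l+1=s$, and the quotient variable of index $s+i$ is $\sum_jg_jc_{i+j}$.
\end{proof}

Thus $\langle P\rangle_r$ is a polynomial in the $c_i$, independent of $n$. Put $g_0=1$ and give $g_j$ weight $j$. The lowest term of $d_i$ is $c_i$ for $i\ge0$, and that of $d_{-j}$ is $g_j$. Taking the coefficient of $\prod g_{\mu_i}$ for $\mu\vdash k$, we get for the monomial symmetric function
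\begin{equation}\label{trichern}
\langle m_\mu\rangle_r=\sum_{\lambda\vdash k}C_{\lambda\mu}(r)\,c_\lambda+\sum_{k'<k}\ \sum_{\lambda,\kappa\vdash k'}C_{\lambda\kappa}(r)\,T_{\lambda\kappa}^\mu(r,c),
\end{equation}
where $T_{\lambda\kappa}^\mu$ is a polynomial of degree at most $k-k'$ in $r$. The Cauchy--Binet formula gives the analogue for the Schur function, when $r\ge2k$:
\begin{equation}\label{trischur}
\langle s_\mu\rangle_r=\sum_{\kappa\subset\mu}\ \sum_{|\lambda|=|\kappa|}S_{\lambda\kappa}(r)\,\Delta_\lambda\,\Delta_{\mu/\kappa}.
\end{equation}
Both systems are triangular with respect to the order.

\section{Examples and main results}\label{sec:ex}

For $r\le8$ the tables of \cite{R} give the following coefficients of $\tp_{A_r}(0)$. We omit the power of $c_1$ from the monomials.
\[
\begin{array}{c|l}
k=1& \binom r2c_2\\[3pt]
k=2& 2\binom r4c_2^2+\big[2\binom r3+\binom r4\big]c_3\\[3pt]
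k=3& 5\binom r6c_2^3+\big[12\binom r5+7\binom r6\big]c_2c_3+\big[6\binom r4+8\binom r5+3\binom r6\big]c_4
\end{array}
\]
They suggest that coefficients of order $k$ grow like $r^{2k}$.

\begin{theorem}[Limit Theorem]\label{limit}
There are positive real numbers $\omega_\lambda$ such that for all $\lambda,\mu\vdash k$, as $r\to\infty$,
\[
S_{\lambda\mu}(r)=\frac{\omega_\lambda f^\mu}{k!}\Big(\frac{r^2}2\Big)^k+O(r^{2k-1}).
\]
If $\Omega_k=\sum_{\lambda\vdash k}\omega_\lambda\Delta_\lambda$, then
\[
\sum_{\lambda\vdash k}C_{\lambda,(1^k)}(r)\,c_\lambda=\frac{\Omega_k}{k!}\Big(\frac{r^2}2\Big)^k+O(r^{2k-1}),
\]
and $C_{\lambda\mu}(r)=O(r^{2k-1})$ for $\mu\ne(1^k)$.
\end{theorem}

In other words, put $d_0=1$ and replace $d_{-j}$ by $(2/r^2)^jd_{-j}$ for $j>0$. Then, coefficient by coefficient,
\[
\Ts_{A_r}\longrightarrow\sum_{k\ge0}\Omega_k(d_1,d_2,\dots)\frac{d_{-1}^k}{k!}.
\]

For the exact result let $P(z)=\prod_{j=1}^p(\beta_j+z)$. View a partition $\nu$ as a set of boxes $(i,j)$ with $i,j\ge0$. For a box of $\nu$, let $a$ and $b$ count the boxes beyond it in the first and the second direction. Put
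\[
Z=\sum_\nu q^{|\nu|}\prod_{(i,j)\in\nu}\frac{P(-i\alpha_1-j\alpha_2)}{\big((a+1)\alpha_1-b\alpha_2\big)\big((b+1)\alpha_2-a\alpha_1\big)},
\]
and define $H_r$ by
\begin{equation}\label{defH}
\log Z=\frac{P(0)}{\alpha_1\alpha_2}\sum_{r\ge0}(-1)^rH_r\,\frac{q^{r+1}}{r+1}.
\end{equation}

\begin{theorem}[Closed Formula]\label{closed}
The function $H_r$ is a polynomial. For all $r$ and all $p\ge3$,
\[
\Tp_{A_r}(3,p)\big|_{\alpha_3=0}\equiv H_r\quad\bmod(\alpha_1,\alpha_2,\beta_1)^9.
\]
\end{theorem}

\begin{corollary}\label{poly}
The series $Z$ determines all $C_{\lambda\mu}(r)$ of order $k\le8$. These are polynomials in $r\geq 0$, of degree at most $2k$.
\end{corollary}

So the table above is valid for every $r$, and
\[
\Omega_1=c_1,\qquad\Omega_2=\tfrac13(2c_1^2+c_2),\qquad\Omega_3=\tfrac1{15}(5c_1^3+7c_1c_2+3c_3).
\]

Let $\nu_1,\dots,\nu_r\ge0$ have sum $2r$. Consider sequences of transpositions $(a_1b_1),\dots,(a_{2r}b_{2r})$ in $S_{r+1}$ with $a_i<b_i$ and $b_1\le\dots\le b_{2r}$, which generate a transitive group and have product $1$. These are the monotone factorizations of genus zero \cite{GGN}. Let $h(\nu)$ count those in which the multiplicities of $2,\dots,r+1$ among the $b_i$ are $\nu_1,\dots,\nu_r$ in some order.

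\begin{corollary}\label{hurwitz}
If at most eight of the $\nu_i$ are zero, then the coefficient of $d_{2-\nu_1}\cdots d_{2-\nu_r}$ in $\Ts_{A_r}$ is $h(\nu)/r!$.
\end{corollary}

For example, $h(2,2)=h(1,3)=2$ and $h(0,4)=4$ give the terms $d_0^2+d_1d_{-1}+2d_2d_{-2}$ of $\Ts_{A_2}$. The number eight cannot be increased.

\begin{theorem}\label{sharp}
For every $r\ge35$ the coefficient of $c_1^{r-27}c_3^9$ in $\tp_{A_r}(0)$ is strictly smaller than the corresponding number $h(\nu)/r!$.
\end{theorem}

\section{Multiples of a section}\label{sec:mult}

Let $B$ be a smooth projective variety of dimension $k$, and let $C$ be a smooth projective curve over $\C(B)$ with a rational point $x$. Let $A$ be its Jacobian, and fix a rational point $\xi$ of $A$. A \emph{model} is a smooth projective variety $\A\to B$ with generic fiber $A$. Let $\Gamma_a\subset\A$ be the closure of $a\xi$.

Fix $1\le i\le k$ and $\eta\in\CH^{k-i}(B)$. For a class $\gamma\in\CH^i(\A)$ on any model put
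\[
\varphi_\gamma(a)=\int_{\Gamma_a}\gamma\,\eta\qquad(a\geq1).
\]
This does not change if $\gamma$ is pulled back to another model.

\begin{lemma}\label{growth}
We have $\varphi_\gamma(a)=O(a^{2i})$. If $\gamma|_A=0$, then $\varphi_\gamma(a)=O(a^{2i-2})$.
\end{lemma}

\begin{proof}
Let $\Theta$ and $h$ be very ample on $\A$ and $B$, and let $s_j=\Theta^jh^{k-j}\Gamma_a$. The number $s_0$ is a positive constant. The number $s_1$ is a Weil height of $a\xi$ over the function field $\C(B)$, so it is $O(a^2)$ by the theorem of N\'eron and Tate \cite[Chapters 3, 5]{La}. The sequence $s_j$ is log-concave by the Khovanskii--Teissier inequalities \cite[\S1.6]{Laz}. Hence $s_j=O(a^{2j})$.

Call a class positive if it is a nonnegative combination of products of Schur classes of globally generated bundles. Positive classes have nonnegative degree on effective cycles. Since the Chern character is onto, $\gamma$ is a linear combination of Schur classes of globally generated bundles $F$. Each of these is a summand of $c_1(F)^i$. So $c\Theta^i\pm\gamma$ is positive for large $c$, and likewise $ch^{k-i}\pm\eta$. Therefore
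\begin{equation}\label{dom}
|\gamma\,\eta\,\Gamma|\le c^2\,\Theta^ih^{k-i}\,\Gamma
\end{equation}
for every effective $k$-cycle $\Gamma$. This proves the first claim.

If $\gamma|_A=0$, then $\gamma$ is supported over a divisor $D\subset B$. After changing the model we may assume that the components $Y$ of the preimage of $D$ are smooth. Then $\gamma$ is a sum of classes pushed forward from $\CH^{i-1}(Y)$. The cycles $Y\cdot\Gamma_a$ are effective, since $\Gamma_a$ dominates $B$. The argument for (\ref{dom}), applied on each $Y$, bounds $|\varphi_\gamma(a)|$ by a constant times $\Theta^{i-1}h^{k-i}D\,\Gamma_a=O(s_{i-1})$.
\end{proof}

Let $\mathcal P$ be the Poincar\'e bundle on $A\times C$, trivial along $A\times x$. Let $\vartheta=c_1(\mathcal P)$, and let $\rho:A\times C\to A$ be the projection. Define $W_w\subset\CH^*(A)$ as the span of the products
\[
\prod_t\rho_*(\vartheta^{s_t}y_t),\qquad y_t\in\CH^*(C),\quad\sum s_t\le w,
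\]
and put $W_{-1}=0$.

\begin{proposition}\label{tate}
If $\gamma|_A\in W_{2i-1}$, then $\varphi_\gamma(a)=O(a^{2i-1})$. If $\gamma|_A\in W_{2i}$, then $\varphi_\gamma(a)=La^{2i}+O(a^{2i-1})$ for a real number $L$.
\end{proposition}

\begin{proof}
For integers $q\ge1$ and $\epsilon\geq0$, the map $\tau(y)=qy+\epsilon\xi$ of $A$ pulls $\vartheta$ back to $q\vartheta+\epsilon c_1(\xi)$. So it acts on $W_w/W_{w-1}$ as multiplication by $q^w$. Choose a model $\A'$ on which both $\tau$ and the identity extend to morphisms to $\A$. If $\gamma|_A\in W_w$, then $\gamma'=\tau^*\gamma-q^w\gamma$ restricts to an element of $W_{w-1}$, and
\begin{equation}\label{rec}
\varphi_\gamma(qa+\epsilon)=q^w\varphi_\gamma(a)+\varphi_{\gamma'}(a).
\end{equation}

We first show that $\varphi_\gamma(a)=O(a^{2i-3/2})$ when $w\le2i-2$, by induction on $w$ and on all models at once. The case $w=-1$ is Lemma \ref{growth}. For the inductive step, (\ref{rec}) gives
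\[
|\varphi_\gamma(2a+\epsilon)|\le2^w|\varphi_\gamma(a)|+O(a^{2i-3/2}),\qquad\epsilon=0,1.
\]
Iterating along the binary expansion of the argument proves the claim, since $w<2i-3/2$. For $w=2i-1$ the same iteration gives $O(a^{2i-1})$.

Let now $w=2i$ and $v(a)=\varphi_\gamma(a)/a^{2i}$. This function is bounded. By (\ref{rec}) and the first part, each of
\[
v(2a)-v(a),\qquad v(3a)-v(a),\qquad v(a+1)-v(a)
\]
is $O(1/a)$. The first estimate shows that $\hat v(a)=\lim_tv(2^ta)$ exists and equals $v(a)+O(1/a)$. The second gives $\hat v(3a)=\hat v(2a)=\hat v(a)$. The third gives $|\hat v(a)-\hat v(b)|\le c|\log(a/b)|$. Hence
\[
|\hat v(a)-\hat v(b)|\le c\,|\log(2^sa/3^tb)|\quad\text{for all }s,t\ge0.
\]
The right side can be made arbitrarily small, so $\hat v$ is constant.
\end{proof}

By the first statement, $L$ depends only on $\eta$ and on $\gamma|_A$ modulo $W_{2i-1}$.

\section{The Height Formula}\label{sec:height}

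\subsection{One family of curves for all $r$}
Fix $\lambda\vdash k$ with $k\geq1$, and fix $n>k$. Choose a smooth projective $k$-fold $B$ and a globally generated bundle $E$ of rank $n-1$ such that $\int_B\Delta_\nu(E)$ is $1$ for $\nu=\lambda$ and $0$ for the other $\nu\vdash k$. A resolution of a Schubert variety, with the universal quotient bundle, has this property.

View $J^D(n)$ as the space of forms of degree $D$ on $\P^n$ that vanish at $0\in\C^n$. An element $s\in H^0(E)\otimes J^D(n)$ cuts out a subscheme $\mathcal C\subset B\times\P^n$. Let $\pi:\mathcal C\to B$ be the projection. Its fibers $C_b$ pass through $0$. If $C_b$ is a smooth curve at $0$, its subscheme of length $m$ at $0$ is a point of $X_r(n)$.

\begin{lemma}\label{family}
One can choose $D$ and $s$, independently of $r$, with the following properties.
\begin{enumerate}
\item Every $C_b$ is an integral curve, and the general one is smooth.
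\item Let $B'\to B$ resolve the rational map $B\dashrightarrow X_r(n)$. Then for every $P$ of degree $k$, the coefficient of $\Delta_\lambda$ in $\langle P\rangle_r$ is $\int_{B'}P(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $E$ is globally generated, a $\GL(n-1)$-invariant subvariety of $J^D(n)^{n-1}$ of codimension $e$ defines, for general $s$, a locus of codimension at least $e$ in $B$. We take $s$ very general, and use this for countably many subvarieties.

On an integral projective variety of dimension at least two, the forms of degree $D$ that fail to cut out an irreducible, generically reduced divisor have codimension at least $D-1$ \cite{Be}. A generically reduced complete intersection is reduced. So for large $D$, the tuples that do not define an integral curve have codimension greater than $k$. With Bertini's theorem this gives (1).

By Tougeron's theorem, germs that are not finitely determined for contact equivalence have infinite codimension \cite{W}. So for large $D$ the following holds on an open set $\mathcal V\subset J^D(n)^{n-1}$ whose complement has codimension greater than $k$: the tangent space of the contact orbit contains all germs of order greater than $D$. For every $K$, the action map from the product of the contact group and $\mathcal V$ to $J^K(n)^{n-1}$ is then a submersion. Thus a contact invariant subvariety of $J^K(n)^{n-1}$ of codimension $e$ defines a locus of codimension at least $e$ in $B$.

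The variety of pairs $(I,g)\in X\times J^K(n)^{n-1}$ with all $g_j\in I$ is irreducible, and it projects isomorphically over the set of submersive jets. Hence the singular jets over which the fiber has dimension at least $e$ have codimension greater than $e$. They form a contact invariant set.

Now regard $s$ as a section of $E\boxtimes Q$ on $B\times X$. Its zero scheme is the union of the graph of $B\dashrightarrow X$ over the locus where $C_b$ is smooth at $0$, and of a set of dimension less than $k$. So the closure of the graph represents the Euler class of $E\boxtimes Q$. Therefore $\int_{B'}P(Q)$ is the integral over $B$ of $\langle P\rangle_r$ evaluated at $c_i=c_i(E)$.
\end{proof}

\subsection{Compactified Jacobians}
Fix such a family; it is flat. Let $C$ be its generic fiber, $x$ the point $0$ of $C$, and $N=D^{n-1}$ the degree of $C$. We apply Section \ref{sec:mult} with
\[
\xi=\OO_C(1)\otimes\OO_C(-Nx).
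\]

Since the fibers are integral, the rank one torsion-free sheaves of a given degree on them have a projective moduli scheme over $B$ \cite[\S8]{AK}. For $0\le j<N$, the bundle $\mathcal P(-jx)$ maps $A$ to the moduli scheme of degree $-j$. Choose a model $\A$ to which all these $N$ maps extend.

The obstruction to a universal sheaf on $\A\times_B\mathcal C$ is a Brauer class on $\A$. It is generically trivial, so it is trivial, because $\A$ is smooth. We obtain sheaves $\mathcal F_j$ on $\A\times_B\mathcal C$, flat over $\A$. Define
\[
u(t)=\ch R\pi_*\OO_{\mathcal C}(t),\qquad w_j(t)=\ch R\pi_*\mathcal F_j(t),\qquad\kappa^{(j)}=\frac{w_j(0)}{w_j(1)-w_j(0)}.
\]
The denominator has constant term $N$. The class $\kappa^{(j)}\in\CH^*(\A)$ does not change if $\mathcal F_j$ is twisted by a line bundle from $\A$. None of these classes depends on $r$.

\begin{theorem}[Height Formula]\label{height}
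Write $r+1=Na+j$ with $0\le j<N$. Let $B'\to B$ be a resolution on which both the map to $X_r(n)$ and the section $\sigma_a:B\dashrightarrow\A$ given by $a\xi$ are morphisms. Then on $B'$
\[
1+\ch Q=u(a)-\big(u(a+1)-u(a)\big)\,\sigma_a^*\kappa^{(j)}.
\]
\end{theorem}

\begin{proof}
The map to $X_r(n)$ gives a flat family of length $m$ subschemes of the fibers of $B'\times_B\mathcal C$. Its ideal sheaf $\I$ is a flat family of rank one torsion-free sheaves. On the generic fiber $\I(a)$ is $\xi^{\otimes a}(-jx)$. So $\I(a)$ and $\sigma_a^*\mathcal F_j$ define the same map to the moduli scheme. Hence $\I(a)=\sigma_a^*\mathcal F_j\otimes M$ for a line bundle $M$ on $B'$. Since $\OO(1)$ is trivial near $0$,
\[
1+\ch Q=u(a+t)-\ch M\cdot\sigma_a^*w_j(t)\qquad\text{for all }t.
\]
Eliminate $\ch M$ from the equations for $t=0$ and $t=1$.
\end{proof}

\section{Proof of the Limit Theorem}\label{sec:limit}

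\subsection{Convergence}
We keep $\lambda$ and the family of Section \ref{sec:height}, and denote homogeneous components by subscripts. By Grothendieck--Riemann--Roch on $B\times\P^n$, the class $u_i(t)$ is a polynomial of degree at most $i+1$ in $t$.

On $A$ we may compute $\kappa^{(j)}$ from $\mathcal P(-jx)$. Then $w_j(0)=\rho_*(e^\vartheta(1+y))$ with $y\in\CH^1(C)$, and $w_j(1)-w_j(0)=\rho_*(e^\vartheta c_1(\OO(1)))$. Therefore
\begin{equation}\label{weights}
\kappa^{(j)}_i\big|_A\in W_{i+1},\qquad\kappa^{(j)}_1\big|_A\equiv\frac{\rho_*(\vartheta^2)}{2N}\ \bmod W_1.
\end{equation}
By the Height Formula, $\ch_iQ$ for $i\ge1$ is a sum of terms $a^d\,\eta\,\sigma_a^*\gamma$. Here $\eta\in\CH^e(B)$ and $\gamma\in\CH^{i-e}(\A)$ do not depend on $a$, we have $\gamma|_A\in W_w$, and
\[
d\le2e,\qquad w\le2(i-e),\qquad d+w\le i+1.
\]

A product $\prod_t\ch_{i_t}Q$ of degree $k$ is thus a sum of similar terms, with $d\le2e$, $w\le2(k-e)$ and $d+w\le\sum(i_t+1)$. Suppose some $i_t\ge2$. Then $d+w<2k$, so $d<2e$ or $w<2(k-e)$. By Lemma \ref{growth} and Proposition \ref{tate}, the integral of the product is $O(a^{2k-1})$.

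In the remaining case, let $\eta_0$ be the coefficient of $t^2$ in $u_1(t)$. Then
\[
\int_{B'}c_1(Q)^k=\int_{\Gamma_a}\big(a^2\eta_0-N\kappa_1^{(j)}\big)^k+O(a^{2k-1})=La^{2k}+O(a^{2k-1})
\]
by Proposition \ref{tate}. By (\ref{weights}) the constant $L$ does not depend on $j$. Put $\omega_\lambda=2^kL/N^{2k}$.

Let $\varepsilon(P)$ be the coefficient of $p_1^k$ when $P$ is written in power sums. Since $a=r/N+O(1)$, Lemma \ref{family} for all $\lambda\vdash k$ gives
\[
\langle P\rangle_r=\varepsilon(P)\,\Omega_k\,(r^2/2)^k+O(r^{2k-1}).
\]
We have $\varepsilon(s_\mu)=f^\mu/k!$. Also $\varepsilon(m_\mu)$ is $1/k!$ for $\mu=(1^k)$, and is $0$ otherwise. By induction on $k$, the terms of lower order in (\ref{trichern}) and (\ref{trischur}) are $O(r^{2k-1})$. This proves all the asymptotic formulas of Theorem \ref{limit}.

\subsection{Positivity of the constants}
Let $r_0=DN$. Two different curves $C_b$ have no common subscheme of length greater than $r_0$, by B\'ezout's theorem. So the image of a general $b$ in $X_{r_0}(n)$ determines $C_b$, and hence the space $E_b^*\subset J^D(n)$ of its equations. The map $b\mapsto E_b^*$ is generically finite, because $\int_Bc_1(E)^k=f^\lambda>0$. Thus $B\dashrightarrow X_{r_0}(n)$ is generically finite, and $\int c_1(Q_{r_0})^k>0$.

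For $r\geq r_0$, take $B'$ mapping to all of $X_1(n),\dots,X_r(n)$. Let $\I_i$ be the resulting family of ideals of colength $i$. The inclusions $\I_{i+1}\subset\I_i$ and $\I_i\I_j\subset\I_{i+j}$ hold generically, hence everywhere by flatness. So $L_i=\I_i/\I_{i+1}$ is a line bundle on $B'$, and there are nonzero maps $L_i\otimes L_j\to L_{i+j}$. Moreover $L_1=Q_1$ is globally generated.

Write $\ge$ when the difference of two divisor classes is effective. Then $L_{i+j}\ge L_i+L_j$ and $L_i\ge0$. So $L_i\ge\lfloor i/r_0\rfloor L_t$ for all $t\le r_0$. Averaging over $t$ and summing over $i$ gives
\[
c_1(Q_r)=\sum_{i=1}^rL_i\ \ge\ \frac1{r_0}\Big(\sum_{i=1}^r\lfloor i/r_0\rfloor\Big)\,c_1(Q_{r_0}).
\]
Both sides are nef, so the inequality passes to the $k$th self-intersections. The factor on the right is asymptotic to $r^2/(2r_0^2)$. Hence $\omega_\lambda\ge r_0^{-2k}>0$, and Theorem \ref{limit} is proved. \qed

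\section{The closed formula}\label{sec:closed}

\subsection{A polynomial with two specializations}
Let $\mathcal H^m\subset\Hilb^m(\C^3)$ be the closure of the set of reduced subschemes, and let $\OO_m$ be its tautological bundle of rank $m$. Introduce an extra root $\beta_0$, and put $\tilde P(z)=(\beta_0+z)P(z)$. For a bundle $F$ let $\tilde P(F)$ be the product of the values of $\tilde P$ at its Chern roots. Integrals over noncompact spaces are defined by torus localization. Define $R_r$ by
\[
\log\sum_mq^m\int_{\mathcal H^m}\tilde P(\OO_m)=\frac{\tilde P(0)}{\alpha_1\alpha_2\alpha_3}\sum_r(-1)^rR_r\frac{q^{r+1}}{r+1}.
\]
The proof of the next lemma is a variant of the method of Li \cite{Li} and Rennemo \cite{Re}.

\begin{lemma}\label{cluster}
$R_r$ is a polynomial.
\end{lemma}

\begin{proof}
Let $\hat{\mathcal H}$ be the closure of the space of $m$ distinct ordered points $y_1,\dots,y_m$ in $\prod_S\Hilb^{|S|}(\C^3)$, where $S$ runs over the subsets of $\{1,\dots,m\}$. It is proper over $(\C^3)^m$ and has degree $m!$ over $\mathcal H^m$. It carries tautological bundles $\OO_S$ with surjections $\OO_S\to\OO_{S'}$ for $S'\subset S$.

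Let $K_S$ be the total complex of the cube $(\OO_{S'})_{S'\subset S}$, with $\OO_S$ in degree zero. Then $\OO_m=\sum_SK_S$ in K-theory. The complex $K_S$ is exact unless all the points $y_i$, $i\in S$, coincide. Indeed, its fiber splits according to the points $y$ of the support. If $y_i\ne y$, the edges of the cube in direction $i$ are isomorphisms on the summand belonging to $y$.

Therefore
\[
\tilde P(\OO_m)=\tilde P(0)^m\prod_{|S|\ge2}(1+\psi_S),
\]
where $\psi_S$ is a series in the Chern classes of $K_S$, with coefficients in $\Q(\beta)$ and no constant term. It lifts to cohomology with supports in the set where the points of $S$ coincide \cite{I}.

Expand the product as a sum over hypergraphs on $\{1,\dots,m\}$. The integral of each term is the product of the integrals belonging to the connected components. By the exponential formula, the logarithm keeps only the connected hypergraphs. The push-forward of such a term to $(\C^3)^m$ comes from the small diagonal $\C^3$. So the only denominator in the $\alpha_i$ is $\alpha_1\alpha_2\alpha_3$. Finally, for $m\geq1$ each $\int\tilde P(\OO_m)$ is polynomial in the $\beta_j$, and is divisible by $\tilde P(0)$ because $\OO_m$ has a trivial subbundle.
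\end{proof}

\emph{First specialization.} If $\beta_0=\alpha_3$, then $x_3$ is an invariant section of $\OO_m$ twisted by $\beta_0$. Its zero scheme is generically reduced and supported on $\Hilb^m(\C^2)$, which is irreducible of codimension $m$. Localization on $\Hilb^m(\C^2)$ gives the series $Z$, see \cite{H}. Thus
\begin{equation}\label{spec1}
R_r|_{\beta_0=\alpha_3}=H_r.
\end{equation}
In particular $H_r$ is a polynomial.

\emph{Second specialization.} The universal subscheme over $\mathcal H^m$ has degree $m$. By translations it is $U\times\C^3$, where $U$ is its fiber over $0$. On $U$ we have $\OO_m=\OO\oplus Q$, where $Q$ consists of the functions vanishing at $0$. The terms linear in $\beta_0$ give
\[
R_r|_{\beta_0=0}=\int_Uc_r(Q^*)P(Q).
\]

As in \cite{H}, the trace is a section of $Q^*$ that vanishes exactly at the subschemes supported at $0$. At an ideal $(x_1^m,x_2,x_3)$ the space $U$ is smooth, and the traces of $x_1,\dots,x_1^r$ have independent differentials by Newton's identities. So the localized Euler class of the trace is $[X]+\Xi$. Here $\Xi$ is an equivariant cycle class of dimension $2r$ on the set $X'$ of those subschemes in $U$ that are supported at $0$ and are not curvilinear. By (\ref{damon}),
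\begin{equation}\label{spec2}
R_r|_{\beta_0=0}=\Tp_{A_r}(3,p)+\int_\Xi P(Q).
\end{equation}

\begin{proof}[Proof of Theorem \ref{closed}]
By Lemma \ref{cluster} we may compare (\ref{spec1}) and (\ref{spec2}) at $\beta_0=\alpha_3=0$. It remains to show that $\int_\Xi P(Q)$ lies in $(\alpha_1,\alpha_2,\alpha_3,\beta_1)^9$.

Let $J=J^K(3)$, with target root $\beta_1$. The pairs $(I,f)\in X'\times J$ with $f\in I$ form a vector bundle $\tilde X'$ over $X'$. The pull-back $\tilde\Xi$ of $\Xi$ to it has dimension $\dim J+r$. Expand $\int_\Xi P(Q)$ in $\beta_2,\dots,\beta_p$. Each coefficient is the push-forward to $J$ of a polynomial in the Chern classes of $Q$, capped with $\tilde\Xi$.

By Arnold's classification \cite[\S15]{AGV}, outside a closed invariant subset of $J$ of codimension $9$, the germ $\{f=0\}$ is smooth or has a Du Val singularity. We bound the dimension of $\tilde X'$ over this open set.
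\begin{itemize}
\item Over smooth germs, the fibers of $\tilde X'\to J$ have dimension at most $r-1$. This follows from Brian\c con's theorem \cite{Br} that the punctual Hilbert scheme of the plane is irreducible of dimension $r$.
\item The reduced Hilbert scheme of $m$ points on a Kleinian singularity is irreducible and has a projective symplectic resolution \cite{CGGS}. This resolution is semismall over the symmetric power \cite{Kal}. So over Du Val germs the fibers have dimension at most $m=r+1$. These germs have codimension $3$ in $J$.
\end{itemize}
In both cases the total dimension is less than $\dim J+r$. So $\tilde\Xi$ vanishes over the open set. The coefficients are therefore supported in codimension $9$, and those of degree less than $9$ are zero.
\end{proof}

\subsection{The corollaries}

\begin{proof}[Proof of Corollary \ref{poly}]
Take $P(z)=(\beta_1+z)(\beta_2+z)G(z)$. By homogeneity we may normalize $g_0=1$. Let a superscript $(k)$ denote the part of weight $k$ in the $g_j$. Both $H_r^{(k)}$ and $\langle\prod G(z_i)\rangle_r^{(k)}$, taken at $n=3$ and $\alpha_3=0$, have degree $k$ in $\alpha_1,\alpha_2,\beta_1,\beta_2$. So they are equal for $k\le8$. Two source and two target roots determine polynomials of degree less than $9$ in the $c_i$. Hence $Z$ determines $\langle m_\mu\rangle_r$ for $|\mu|\le 8$, and by (\ref{trichern}) the coefficients.

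Now put $\beta_1=e_1\alpha_1$ and $\beta_2=e_2\alpha_2$, with positive integers $e_1,e_2$ and generic $\alpha_1,\alpha_2$. Only partitions inside an $e_1\times e_2$ rectangle contribute to $Z$, so $Z$ has degree at most $e_1e_2$ in $q$. We have $H_r^{(0)}=\langle1\rangle_r=1$, so $Z^{(0)}=(1+q)^{e_1e_2}$. Hence each $Z^{(k)}/Z^{(0)}$ is a polynomial in $1/(1+q)$, and so is $(\log Z)^{(k)}$ for $k\ge1$.

Differentiating (\ref{defH}), we see that $\sum_r(-q)^rH_r^{(k)}$ is a polynomial in $1/(1+q)$ without constant term. So $H_r^{(k)}$ is polynomial in $r$ at these values of the roots. These values are Zariski dense, hence all coefficients of $H_r^{(k)}$ are polynomial in $r$. Now use (\ref{trichern}), and Theorem \ref{limit} for the degree.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hurwitz}]
At $\alpha=0$ the two sides of Theorem \ref{closed} differ by a symmetric polynomial divisible by $\beta_1^9$, hence by $c_p^9=d_2^9$. The coefficient of $z^j$ in $P$ is $c_{p-j}=d_{2-j}$. Taking $p$ large, it suffices to compute $H_r|_{\alpha=0}$ in terms of the coefficients of $P$.

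Put $\alpha_1=-\alpha_2=t$. The denominators in $Z$ become $-t^2$ times the squares of the hook lengths. The eigenvalues of the Jucys--Murphy elements $Y_b=\sum_{a<b}(ab)$ are the contents of the boxes. Therefore
\[
Z=\sum_m\frac{(-q/t^2)^m}{m!}\cdot\Big(\text{coefficient of }1\in S_m\text{ in }\prod_{b=1}^mP(tY_b)\Big).
\]
This counts monotone factorizations of $1$, and $\log Z$ counts the transitive ones. A transitive factorization has at least $2m-2$ factors. Letting $t\to0$ in (\ref{defH}) gives $H_r|_{\alpha=0}=\frac1{r!}\sum h(\nu)\prod d_{2-\nu_i}$, summed over multisets $\nu$.
\end{proof}

\section{Cubic cones}\label{sec:sharp}

The non-simple germs of codimension $9$ are those whose tangent cone is the cone over a smooth plane cubic. We call them cubic cones, and show that they do contribute to (\ref{spec2}). As before, $J=J^K(3)$ with $K$ large compared to $m$. The following lemma uses the classical adjoint conditions on equigeneric families of curves.

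\begin{lemma}\label{adjoint}
Let $f$ define a cubic cone. Let $Y\subset J^2$ be an irreducible locally closed set of pairs $(g,h)$ such that $f=g=0$ is a reduced curve germ with $b$ branches, and $(f,g,h)$ has colength at least $m$ at $0$. Then $\codim Y\ge m-1-b$.
\end{lemma}

\begin{proof}
Let $g$ be a general point of the projection $Y_1$ of $Y$. Let $C$ be its curve germ and $\delta$ the delta invariant of $C$. The admissible $h$ lie in finitely many ideals, given by orders of vanishing $m_i$ on the branches with $\sum m_i=m$. Each has colength at least $m-\delta$ in $\OO_C$. So the fiber of $Y$ over $g$ has codimension at least $m-1-\delta$.

Let $g_s$ be an arc in $Y_1$ through $g$, with tangent vector $\dot g$. As $g$ is general, each branch extends to a family of parametrized branches $\gamma(s,t)$ of constant multiplicity, with $\gamma(s,0)=0$. Let $\omega$ be the residue of $dx_1dx_2dx_3/f$. Let $\zeta$ be the residue of $\omega/g$, which generates the dualizing module $\omega_C$. Differentiating $g_s(\gamma(s,t))=0$ at $s=0$ gives
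\[
\gamma^*(\dot g\,\zeta)=\pm\,\omega(\partial_s\gamma,\partial_t\gamma)\,dt.
\]

On the blow-up of the cubic cone, $\omega$ has a simple pole along the smooth exceptional curve. The map $\gamma$ lifts to the blow-up, and the preimage of this curve is $t=0$. So $\dot g\zeta$ has at most simple poles on the normalization of $C$. Such elements form a submodule of colength $\delta-b+1$ in $\omega_C$. Thus $\dot g$ lies in an ideal of this colength, and $\codim Y_1\ge\min(\delta-b,K)$. Together with the estimate for the fiber this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $p=3$ and $\alpha=0$. By (\ref{spec1}) and (\ref{spec2}), $H_r-\Tp_{A_r}$ is the class of a cycle of codimension $r$ in $J^3$. It is supported on the set $Y$ of triples $(f,g,h)$ contained in some ideal of $X'$. This class is divisible by $c_3^9$. So its coefficient at $c_1^{r-27}c_3^9$ is its coefficient at $\beta_1^9\beta_2^9\beta_3^{r-18}$, and we must show that this is positive.

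We may discard closed cones given by conditions of codimension at least $10$ on $f$, or at least $19$ on $(f,g)$. So we assume that $f$ is smooth, Du Val or a cubic cone, and that $f=g=0$ is a reduced curve. On a cubic cone we also assume that $g$ has order at most $3$ along the exceptional curve. Then the curve has at most nine branches.

Over smooth and Du Val germs, $Y$ has codimension greater than $r$, by the proof of Theorem \ref{closed}. Over cubic cones Lemma \ref{adjoint} gives codimension at least $9+(m-1-9)=r$. The lemma with $m+1$ in place of $m$ shows that a general triple in a component of codimension $r$ has colength exactly $m$. Such a triple lies in only one ideal of colength $m$ supported at $0$.

Over such a triple, the zero locus of the section $(\mathrm{trace},f,g,h)$ on $U\times J^3$ has the expected dimension. So it has positive multiplicity in the localized Euler class \cite[\S\S7.1, 14.1]{F}. Our cycle is therefore a combination, with positive coefficients, of all components of $Y$ of codimension $r$. Their classes have nonnegative coefficients in the $\beta_j$.

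It remains to find a component whose class contains $\beta_1^9\beta_2^9\beta_3^{r-18}$. The pairs $f,g\in\M^3$ form a linear space of class $\beta_1^9\beta_2^9$. A general such pair defines a curve with nine smooth branches and Hilbert function $1,3,6,8,9,9,\dots$. So $\delta=18$, and the conductor consists of the functions of order at least $4$ on every branch.

For $m\ge36$, require $h$ to have order at least $m-32$ on one branch and at least $4$ on the others. This imposes $m-19=r-18$ linear conditions. The general ideal $(f,g,h)$ is then a complete intersection of colength $m$. It is smoothable and not curvilinear, so it belongs to $X'$. We obtain a component of codimension $r$ that dominates the space of pairs $f,g\in\M^3$, as required.
\end{proof}

\section{Final remarks}

We have evaluated the constants $\omega_\lambda$ only for $|\lambda|\le8$, where they are rational by Corollary \ref{poly}. In general they are limits of intersection numbers, and we do not know whether they are rational. An irrational $\omega_\lambda$ would show that the corresponding coefficients are not even eventually quasi-polynomial in $r$.

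The error term of the closed formula comes from complete intersections that are not limits of curvilinear schemes, but move in equally large families. Computing their multiplicities is the next step towards the full Thom series. It would also be natural to look for a Height Formula for $I_{a,b}$ and $III_{a,b}$, using the two branches of a node in place of the point $x$.

\end{document}
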